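# A short proof that simplicial harmonic maps between surfaces are homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hass and Scott proved that a homeomorphism from a closed surface with a good triangulation to a non-positively curved surface is isotopic to an energy-minimizing simplicial harmonic homeomorphism. Most of the work in the known proofs goes into excluding collapsed edges and triangles. We give a proof from two short lemmas in the universal cover. The vertices mapped into a geodesic half-plane span a connected graph. Since $K_{3,3}$ is not planar, the image of each vertex link therefore crosses every geodesic through the image of the vertex exactly twice. This one fact excludes collapses, folds and branch points.

## 1. The theorem and earlier proofs

Let $S$ be a closed connected Riemannian surface, orientable or not, with curvature $K\le 0$. Let $\varphi:F\to S$ be a homeomorphism, and let $\tau$ be a triangulation of $F$ as a $\Delta$-complex, so that loops and multiple edges are allowed. We assume throughout that $\tau$ is *good*: no edge, and no union of two edges, forms a null-homotopic loop.

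Regard each triangle as the cone from its first vertex over the opposite side. A map $g:F\to S$ is *straight* ("simplicial" in [HS]) if it sends each edge and each cone segment to a constant-speed geodesic, possibly a constant one. Given numbers $c_e>0$, the *energy* of a map is
$$E(g)=\sum_{e} c_e\,\operatorname{length}(g|_e)^2 ,$$
where $e$ runs over the edges of $\tau$. A straight map is *harmonic* if it is a critical point of $E$. The simplicial energy of [HS] for a simplicial metric $l$ is the case $c_e=(l_1+l_2+l_3+l_4)/(2l_e)$, where $l_1,\dots,l_4$ are the lengths of the other sides of the two triangles at $e$.

**Theorem A.**

1. Some straight map minimizes $E$ among all maps homotopic to $\varphi$. In particular it is harmonic.
2. Every harmonic map homotopic to $\varphi$ is a homeomorphism isotopic to $\varphi$. So the map in (1) also minimizes $E$ among the homeomorphisms isotopic to $\varphi$.
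3. If $K<0$, there is only one harmonic map homotopic to $\varphi$.

This contains the theorem of Hass and Scott [HS, Theorem 10.5], which is stated for simplicial energy and $\chi(S)<0$.

The hard part is injectivity, which we prove in a more general form. Call a straight map *balanced* if, at each vertex, the initial velocities of the outgoing edges have a vanishing linear combination with strictly positive coefficients. Here edges are parametrized by $[0,1]$, and a loop is counted in both directions. The coefficients at the two ends of an edge need not agree.

**Theorem B.** Every balanced straight map homotopic to $\varphi$ is a homeomorphism.

### Earlier proofs

Theorem B is the analogue for surfaces of Tutte's spring theorem [T]. It has been approached in two ways.

- **Counting angles.** The embedding theorem for energy minimizers was first proved by Y. Colin de Verdière [CdV], using Gauss–Bonnet with angles assigned to degenerate triangles. The simplest complete proof I know is that of Luo, Wu and Zhu [LWZ, Theorem 1.6 and §3], who treat balanced maps for simplicial complexes on orientable surfaces. They introduce "admissible direction fields" on collapsed edges and prove four lemmas: a Gauss–Bonnet equality, the existence of enough such fields, the flatness of the neighbourhood of a collapsed cluster, and the propagation of degeneracy. They finish with a second Euler characteristic count on the degenerate region. Luo and Luo [LL] have recently treated polygonal faces on hyperbolic surfaces, using angle structures and an index theorem.
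- **Limits of homeomorphisms.** Hass and Scott minimize energy among homeomorphisms. They classify the subcomplexes that can collapse to a point or a geodesic in the limit, and exclude each by a deformation. This takes seven lemmas [HS, 10.2, 10.6, 10.8–10.12].

For flat tori there are also proofs by Delgado-Friedrichs [D] and by Gortler, Gotsman and Thurston [GGT].

### What is new

The contribution is the proof of Theorem B in Section 3. It uses no Gauss–Bonnet formula or index count, no angles for degenerate triangles, no perturbation, and no description of the collapsed set. Zero curvature, non-orientability, loops and multiple edges need no separate treatment.

The idea of combining connected half-planes with $K_{3,3}$ comes from the proof of Tutte's planar theorem; see [T] and the expositions [G, Sp]. That proof uses linear functions and a finite graph with a fixed convex boundary. We have none of these. As far as I know, the following two steps are new in this setting.

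- Lemma 1 obtains connectivity from the convexity of distance and the standard one-step Harnack inequality on a graph.
- Lemma 2 applies $K_{3,3}$ once, to a vertex link, in a form that rules out every local failure of injectivity.

Theorem B uses only basic Cartan–Hadamard geometry and plane topology. For the word "isotopic" in Theorem A we also quote the classical theorem of Baer and Epstein [E]: *homotopic homeomorphisms of a closed surface are isotopic*. It is applied only after the map has been proved to be a homeomorphism.

## 2. Setting

Use $\varphi$ to identify $F$ with $S$. Then $\tau$ is a topological triangulation of $S$ and $\varphi$ is the identity. Let $X$ be the universal cover, $\Gamma$ the deck group, and $T$ the lifted triangulation. We write $a\sim b$ for adjacent vertices of $T$.

**Geometry of $X$.** We recall some standard facts [BO; BH, Chapter II.2]. Each map $\exp_x:T_xX\to X$ is a diffeomorphism, with inverse $\log_x$. So $X$ is a plane, and two distinct points lie on a unique *line*, meaning a complete geodesic. A geodesic segment that meets a line either lies in it or meets it once, transversally.

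If $L$ is a line with unit normal $\nu$, then $(s,t)\mapsto\exp_{L(s)}(t\nu(s))$ is a diffeomorphism $\mathbb R^2\to X$. The coordinate $t$ is the signed distance to $L$, and is $1$-Lipschitz. The function $\max(t,0)$ is the distance to the closed convex set $\{t\le0\}$, and so is convex along geodesics.

**The triangulation $T$.** Since $\tau$ is good, $T$ has no loops or double edges. (Two lifts of the same edge cannot share both ends: a deck transformation relating them would fix the geodesic midpoint of those ends.) So $T$ is a simplicial triangulation of the plane. The link of a vertex is a simple cycle, and its star is the cone over that cycle.

**Lifts.** A straight map $g$ homotopic to the identity has a straight lift $f:X\to X$ that commutes with $\Gamma$, obtained by lifting the homotopy. Conversely, any $\Gamma$-equivariant placement of the vertices of $T$ extends uniquely to such an $f$, and the induced map of $S$ is homotopic to the identity along geodesics.

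## 3. Proof of Theorem B

Let $g$ be balanced, with equivariant lift $f$. There are $\Gamma$-invariant weights $w_{ab}>0$ such that, at every vertex $a$,
$$\sum_{b\sim a}w_{ab}=1,\qquad \sum_{b\sim a}w_{ab}\log_{f(a)}f(b)=0. \tag{1}$$
Since $T$ is locally finite and has finitely many simplices modulo $\Gamma$, there are constants $\delta\in(0,1)$, $R>0$ and $N\in\mathbb N$ with these properties:

- every $w_{ab}$ is at least $\delta$;
- $d(x,f(v))\le R$ whenever $x$ lies in a triangle with vertex $v$;
- a vertex within distance $2R$ of a triangle is joined to that triangle by a path of at most $N$ edges.

Fix a line $L$, with signed distance $t$. Let $V^+$ and $V^-$ be the subgraphs of $T$ spanned by the vertices $v$ with $t(f(v))>0$ and $t(f(v))<0$ respectively.

**Lemma 1.** *The graphs $V^+$ and $V^-$ are non-empty and connected.*

*Proof.* By symmetry it suffices to treat $V^+$. The region $D=\{t>R\}$ is non-empty and connected, and every triangle that meets it has all its vertices in $V^+$. Hence the vertices of all these triangles lie in one component $C$ of $V^+$.

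Suppose that the set $B$ of vertices of $V^+$ outside $C$ is non-empty. Put $u(v)=\max(t(f(v)),0)$. A vertex $v\in B$ is not in $D$ and satisfies $d(v,f(v))\le R$. Therefore
$$0<u(v)\le 2R\qquad\text{and}\qquad t(v)>-R .$$
By the first statement, $m=\sup_B u$ is positive and finite. By the second, each $v\in B$ is within $2R$ of a point of $D$, and so is joined to $C$ by a path of at most $N$ edges of $T$.

Let $a\in B$. Convexity gives $u(b)\ge u(a)+\langle\nabla t,\log_{f(a)}f(b)\rangle$ for each neighbour $b$. Averaging and using (1), we get
$$\sum_{b\sim a}w_{ab}\,\bigl(m-u(b)\bigr)\le m-u(a).$$
Each neighbour $b$ either lies in $B$ or has $u(b)=0$, so every term on the left is non-negative. Hence
$$m-u(b)\le\delta^{-1}\bigl(m-u(a)\bigr)\qquad\text{for } a\in B,\ b\sim a. \tag{2}$$

Choose $a_0\in B$ with $m-u(a_0)<\delta^Nm$, and a path $a_0,\dots,a_k$ with $k\le N$ and $a_k\in C$. By induction, (2) gives $m-u(a_i)<\delta^{N-i}m\le m$, so that $u(a_i)>0$ and $a_i$ is again in $B$. For $i=k$ this is a contradiction. ∎

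**Lemma 2.** *Let $a$ be a vertex with $f(a)\in L$, and suppose that some neighbour of $a$ is mapped off $L$. Then $t\circ f$ has exactly two zeros on the link $\Lambda$ of $a$, and it changes sign at both.*

*Proof.* If $f(v)\in L$, then $t(f(b))$ has the same sign as $\langle\nu,\log_{f(v)}f(b)\rangle$. So the normal component of (1) shows:

> $(*)$ A vertex mapped into $L$ that has a neighbour mapped off $L$ has neighbours in both $V^+$ and $V^-$.

In particular $t\circ f$ takes both signs on the circle $\Lambda$. On each edge it vanishes either identically or at most once. So the subset of $\Lambda$ where $t\circ f\neq0$ consists of finitely many open arcs, with at least one of each sign.

Let $p$ be an endpoint of one of these arcs, so that $f(p)\in L$.

- If $p$ is a vertex, it lies on an edge that is not mapped into $L$. By $(*)$ it has neighbours in both $V^+$ and $V^-$.
- If $p$ is interior to an edge, the image of that edge crosses $L$, so the edge has one end in $V^+$ and one in $V^-$. Make $p$ a vertex of the graph, and join it to $a$ inside the triangle spanned by $a$ and that edge.

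We obtain a graph embedded in the plane $X$ in which every endpoint $p$ is adjacent to $a$, to $V^+$ and to $V^-$. If there were three endpoints, then by Lemma 1 we could contract a finite tree in each of $V^+$ and $V^-$ and obtain a planar $K_{3,3}$.

So the arcs have at most two endpoints in total. As there are at least two arcs, they are the two components of the complement of two points in $\Lambda$, and they have opposite signs. ∎

**Proof of Theorem B.**

*Step 1. No triangle has its three vertices mapped into a line.* Suppose that some triangle has all its vertices mapped into $L$. Not every triangle does, since $V^+\ne\emptyset$. So there are adjacent triangles $abc$ and $abd$ with $f(a),f(b),f(c)\in L$ and $f(d)\notin L$. Then $t\circ f$ vanishes on the whole edge $bc$ of the link of $a$, contrary to Lemma 2.

Thus $f$ maps the vertices of each triangle to three non-collinear points. Coning from any one of these points over the opposite side is injective, and it fills the closed disc bounded by the three geodesic sides. So $f$ maps each triangle homeomorphically onto a solid geodesic triangle, which is a geodesic cone from each of its corners.

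*Step 2. The map $f$ is injective on the star of each vertex $a$.* Let $\Lambda$ be the link of $a$. By Step 1, $f(\Lambda)$ misses $f(a)$, and Lemma 2 applies to every line through $f(a)$. Define a map from $\Lambda$ to the unit circle of $T_{f(a)}X$ by
$$\theta(x)=\frac{\log_{f(a)}f(x)}{|\log_{f(a)}f(x)|}.$$
This map is onto. Otherwise its image would be a closed arc. For the line through $f(a)$ in the direction of an end of that arc, $t\circ f$ would then have a zero on $\Lambda$ with no change of sign, contrary to Lemma 2.

Lemma 2 also says that each pair of opposite directions has exactly two preimages under $\theta$. Since each direction has at least one, $\theta$ is a bijection.

The images of the triangles at $a$ are the geodesic cones from $f(a)$ over the images of the edges of $\Lambda$. Since $\theta$ is injective, any two such triangles $\sigma,\sigma'$ satisfy $f(\sigma)\cap f(\sigma')=f(\sigma\cap\sigma')$. As $f$ is injective on each triangle, it is injective on the star.

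*Step 3. Conclusion.* The open stars cover $X$, so $f$ and $g$ are locally injective. By invariance of domain, $g$ is a local homeomorphism of the closed surface $S$, and hence a covering map. It is homotopic to the identity, so it is surjective on $\pi_1$ and has one sheet. ∎

## 4. Proof of Theorem A

The remaining arguments are standard, and are included for completeness.

**(1) Existence.** Straightening a map while fixing its vertex images preserves its homotopy class and lengthens no edge. So there is a minimizing sequence of straight maps $g_n$. Their edge lengths are bounded, because every $c_e$ is positive.

On each triangle of $\tau$, a lift of $g_n$ to $X$ is determined by the images of the three corners, and depends continuously on them. Since $S$ is compact and the edge lengths are bounded, we can choose the lifts so that these images stay in a fixed compact set. A subsequence of the $g_n$ therefore converges uniformly to a straight map $g$, and the edge lengths converge too. Uniformly close maps into $S$ are homotopic, so $g$ is the required minimizer.

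**(2) Homeomorphism.** Let $g$ be harmonic and homotopic to the identity, with equivariant lift $f$. Move $f(a)$ with velocity $\xi$, move its $\Gamma$-translates accordingly, and keep the map straight. The first variation of energy is
$$-2\Bigl\langle\xi,\ \sum_{b\sim a}c_{ab}\log_{f(a)}f(b)\Bigr\rangle ,$$
where $c_{ab}$ is the weight of the edge of $\tau$ below $ab$. This vanishes for every $\xi$, so $g$ is balanced. By Theorem B it is a homeomorphism. By the Baer–Epstein theorem it is isotopic to the identity, that is, to $\varphi$.

**(3) Uniqueness.** Suppose $K<0$. Let $f_0,f_1$ be the equivariant lifts of two harmonic maps homotopic to the identity. Let $f_r$ be the equivariant straight map with
$$f_r(a)=\exp_{f_0(a)}(r\xi_a),\qquad \xi_a=\log_{f_0(a)}f_1(a),$$
and let $E(r)$ be the energy of the induced map of $S$.

For each edge $e$ of $\tau$, let $\gamma_e:[0,1]\to X$ be the restriction of $f_r$ to a lift of $e$, and put $J_e=\partial_r\gamma_e$. The vertices move along geodesics, so the second variation formula has no boundary terms:
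$$E''(r)=2\sum_e c_e\int_0^1\Bigl(|\nabla_{\gamma_e'}J_e|^2-K\,|J_e\wedge\gamma_e'|^2\Bigr)\,ds\ \ge 0 .$$
Since $E'(0)=E'(1)=0$, it follows that $E''(0)=0$. As $K<0$, we get $J_e\wedge\gamma_e'=0$ along every edge at $r=0$. So $\xi_a$ is tangent to the $f_0$-image of every edge at $a$. Two of these images have independent directions, by Step 1 of Section 3. Hence every $\xi_a$ is zero, and $f_0=f_1$. ∎

## 5. A non-compact version

Up to the end of Step 2, Section 3 uses the group $\Gamma$ only to supply the constants $\delta$, $R$ and $N$. The proof therefore also applies where there is no compact quotient on which to count angles.

**Corollary.** *Let $X$ be a complete simply connected surface with $K\le0$, and let $T$ be a locally finite simplicial triangulation of $X$. Let $f:X\to X$ be a straight map satisfying (1), for which constants $\delta,R,N$ as in Section 3 exist. Then $f$ is a homeomorphism.*

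*Proof.* As above, $f$ is a local homeomorphism. Balls in $X$ are convex, so $d(x,f(x))\le R$ for every $x$. Thus $f$ is proper, and hence is a covering map of the simply connected surface $X$. ∎
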